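# How many cumulants are needed to bound current fluctuation in cross-transport?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study upper bounds on input and output current fluctuations in stationary Markov networks. Using reactions of unbounded size, Shiraishi, Van Vu, and Saito [arXiv:2203.15466] showed that neither fluctuation is bounded by the other one and the mean currents. They left open whether higher cumulants can supply a bound. We prove that, for networks with $N\ge2$ states and bounded cycle affinities, a bound exists if and only if the cumulants used reach order $2N$. Our bound is explicit, holds arbitrarily far from equilibrium, and needs no spectral gap. It reproduces both input-output inequalities of Saryal *et al.* in the linear response limit. Conversely, we construct engines with bounded rates and step sizes in which one fluctuation diverges while every other joint cumulant up to order $2N-1$ stays exactly constant. When $N$ is unrestricted, we show that the thermodynamic uncertainty relation is the only constraint on finitely many cumulants with nonsingular covariance.

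## I. Introduction

Current fluctuations are tied to transport coefficients near equilibrium, but far from equilibrium most of our general knowledge about them comes from inequalities. The best known is the thermodynamic uncertainty relation (TUR), which bounds them from below in terms of mean currents and entropy production [1–3].

Upper bounds have been harder to find. For a machine in which one current drives another, Saryal *et al.* [4] derived two inequalities between the input and output fluctuations in the linear response regime. Shiraishi, Van Vu, and Saito [5] refuted both beyond this regime. They also excluded every regular bound on one fluctuation in terms of the other one and the mean currents. Their argument uses a *spike reaction*, a rare event that moves a diverging number of particles. They proposed higher cumulants as a possible way around this obstruction.

Later work obtained upper bounds from kinetic information. The inverse TURs of Bakewell-Smith *et al.* [6], Vo, Dechant, and Saito [7], and Bebon and Godec [8] all require the spectral gap of the symmetrized generator. Inequalities involving skewness and kurtosis have been studied for restricted systems, such as unicyclic networks [9–11]. Inverse counting statistics [12] reconstructs the characteristic polynomial of a generator from finitely many cumulants. To our knowledge, none of these works decides whether other cumulants bound a current fluctuation uniformly in the rates.

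In this paper, we answer this question and find the exact order needed. We first derive an upper bound for every $N$-state network from its cumulants up to order $2N$ and its largest cycle affinity. We then construct counterexamples at order $2N-1$. They extend the no-go theorem of Ref. [5] to every finite order, and they work with bounded steps and arbitrarily weak driving. Finally, we determine which finite lists of cumulants are attainable by networks of arbitrary size.

## II. Input-output fluctuation inequalities

Consider stationary currents $J_A$ and $J_B$ with nonzero conjugate forces $d_A$ and $d_B$. We set $I_A=d_AJ_A$ and $I_B=d_BJ_B$, and assume a positive entropy production rate $\dot\sigma=I_A+I_B$. The system is an engine if $I_A>0>I_B$. All cumulants below are long-time cumulants of integrated currents, divided by time.

The inequalities of Ref. [4] state that an engine in the linear response regime satisfies

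$$\langle\Delta I_B^2\rangle_c\le\langle\Delta I_A^2\rangle_c, \tag{1}$$

$$\frac{\langle\Delta I_A^2\rangle_c}{I_A^2}\le\frac{\langle\Delta I_B^2\rangle_c}{I_B^2}. \tag{2}$$

More generally, by a *bound of order $n$* we mean an inequality

$$\langle\Delta I_A^2\rangle_c\le f(\text{all other joint cumulants of order}\le n), \tag{3}$$

or its counterpart for B. The function $f$ must be locally bounded for $\dot\sigma>0$. It may depend on the forces, the number of states, and the largest cycle affinity, but not otherwise on the rates.

Let $C$ be the covariance matrix of the two currents, and let $I=(I_A,I_B)^\top$. The TUR, applied to all their linear combinations [3], says that

$$E:=C-\frac{2II^\top}{\dot\sigma} \tag{4}$$

is positive semidefinite. Its diagonal entries $E_X=\langle\Delta I_X^2\rangle_c-2I_X^2/\dot\sigma$, with $X=A,B$, are the fluctuations in excess of the TUR.

## III. First result: Upper bound of order $2N$

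### A. Setup

We consider a connected Markov network with $N$ internal states and finitely many reactions. A reaction $e:i\to j$ has rate $w_e>0$ and transports amounts $n_e^A$ and $n_e^B$. Its reverse $\bar e$ transports the opposite amounts. We allow parallel reactions and reactions with $i=j$, so the Poisson model of Ref. [5] is the case $N=1$.

With $a_e=d_An_e^A$ and $b_e=d_Bn_e^B$, local detailed balance reads

$$\ln(w_e/w_{\bar e})=a_e+b_e+\Phi_i-\Phi_j,$$

where $\Phi_i$ is a dimensionless free energy.

A *cycle* $c$ is a closed sequence of reactions that leaves each state at most once. Lengths one and two are included. Its affinity is $F_c=\sum_{e\in c}(a_e+b_e)$, and we set $F=\max_c|F_c|$.

A current $X$ is specified by increments $x_e=-x_{\bar e}$, and we write $x_c=\sum_{e\in c}x_e$. We call $X$ *aligned* if $x_c\le F_c$ whenever $x_c>0$. The entropy production, for which $x_e=a_e+b_e$, is always aligned.

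The cumulants $\kappa_k$ of $X$ are generated by the dominant eigenvalue $\lambda(z)=\sum_{k\ge1}\kappa_kz^k/k!$ of the modified rate matrix

$$W(z)=\sum_{e:i\to j}w_e\left(e^{zx_e}|j\rangle\langle i|-|i\rangle\langle i|\right).$$

This eigenvalue is simple at $z=0$, and hence analytic near that point.

### B. The bound

Set $\theta=2+1/N$, and choose any $0<r<1$ and $t>1$ such that

$$\nu:=t\,\frac{1+tr}{1-r}\,e^{trF}<t^{\theta}. \tag{5}$$

Our first theorem states that **every aligned current satisfies**

$$\kappa_2\le\frac{2}{1-t^{-1/N}}\sum_{\substack{1\le k\le 2N\\ k\ne2}}\left(1+t^{k-\theta}\right)\frac{|\kappa_k|\,r^{k-2}}{k!}. \tag{6}$$

We denote by $U_X$ the infimum of the right-hand side over $r$ and $t$. A simpler form is

$$\kappa_2\le U_X\le3N\left[\frac{4|\kappa_1|}{R}+\sum_{k=3}^{2N}\frac{|\kappa_k|R^{k-2}}{k!}\right],\qquad 0<R\le\frac1{1+F}. \tag{7}$$

Let $U_\sigma$ denote $U_X$ for the entropy production. Then **the input and output fluctuations of every network satisfy**

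$$\left|\sqrt{E_A}-\sqrt{E_B}\right|\le\sqrt{U_\sigma-2\dot\sigma}. \tag{8}$$

The $k$th cumulant of the entropy production is a linear combination of joint cumulants of order $k$. Thus $U_\sigma$ contains no second cumulant, and Eq. (8) is a bound of order $2N$ for both currents.

### C. Derivation

The idea is that the characteristic polynomial of $W(z)$ can be written as a sum of terms that are all positive at a suitable point. This limits its growth in the complex plane, and therefore limits how closely $\lambda(z)$ can imitate a Gaussian generating function.

We first expand $P(\lambda,z)=\det[\lambda-W(z)]$, using the cycle-rooted forest formula of Forman and Kenyon [13]. Column $i$ of this matrix is

$$\lambda|i\rangle+\sum_{e:i\to j}w_e\left(|i\rangle-e^{zx_e}|j\rangle\right).$$

By multilinearity, $P$ is a sum over selections $G$ in which each state chooses either $\lambda$ or one outgoing reaction. Let $m(G)$ be the number of states choosing $\lambda$, and let $w_G$ be the product of the chosen rates. The cycles in $G$ share no states, so $G$ contributes

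$$w_G\lambda^{m(G)}\prod_{c\subset G}(1-e^{zx_c}).$$

This term vanishes if some cycle has $x_c=0$. Reversing a cycle with $x_c>0$ gives another selection and multiplies $w_G$ by $e^{-F_c}$. We sum over these orientations, as in proofs of the fluctuation symmetry [14], and obtain

$$P(\lambda,z)=\sum_G{}^{\!+}\,w_G\,\lambda^{m(G)}\prod_{c\subset G}h_c(z). \tag{9}$$

The sum now runs over selections in which every cycle has $x_c>0$, and

$$\begin{aligned}h_c(z)&=1-e^{zx_c}+e^{-F_c}(1-e^{-zx_c})\\&=-4e^{-F_c/2}\sinh\frac{zx_c}{2}\,\sinh\frac{F_c+zx_c}{2}.\end{aligned}$$

Each term of Eq. (9) contains at most $N$ factors of $\lambda$ and $h_c$ in total.

Since $0<x_c\le F_c$ and $r<1$, we have $h_c(-r)>0$. We also have $|\sinh\zeta|\le\sinh|\zeta|$ for complex $\zeta$, and

$$\frac{\sinh\beta}{\sinh\alpha}\le\frac\beta\alpha e^{\beta-\alpha}\qquad(\beta\ge\alpha>0),$$

because $(1-e^{-2u})/u$ is decreasing. On the circle $|z|=tr$, these inequalities give

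$$\frac{|h_c(z)|}{h_c(-r)}\le t\,e^{(t-1)rx_c/2}\,\frac{F_c+trx_c}{F_c-rx_c}\,e^{(t+1)rx_c/2}\le\nu. \tag{10}$$

Now introduce the truncated series $q(z)=\sum_{k=1}^{2N}\kappa_kz^k/k!$. We claim that

$$q(-r)\le t^{-\theta}\max_{|z|=tr}|q(z)|. \tag{11}$$

This is immediate if $q(-r)\le0$. Otherwise, set

$$\mu=\frac{\max_{|z|=tr}|q(z)|}{q(-r)},\qquad D(z)=P(q(z),z).$$

All terms of Eq. (9) are then positive at $z=-r$. Hence $D(-r)>0$, and Eq. (10) yields

$$\max_{|z|=tr}|D(z)|\le\max(\mu,\nu)^N D(-r).$$

On the other hand, $P(\lambda(z),z)=0$ and $q(z)-\lambda(z)=O(z^{2N+1})$. Therefore $D(z)/z^{2N+1}$ is entire, and the maximum principle gives

$$t^{2N+1}D(-r)\le\max_{|z|=tr}|D(z)|.$$

Together these imply $t^\theta\le\max(\mu,\nu)$. Since $\nu<t^\theta$, we must have $\mu\ge t^\theta$, which is Eq. (11).

Separating the quadratic terms in Eq. (11), we find

$$\frac{\kappa_2r^2}{2}-\sum_{k\ne2}\frac{|\kappa_k|r^k}{k!}\le t^{-1/N}\frac{\kappa_2r^2}{2}+\sum_{k\ne2}t^{k-\theta}\frac{|\kappa_k|r^k}{k!}.$$

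This proves Eq. (6).

To obtain Eq. (7), take $t=4$ and $r=R/4$. Condition (5) holds because $\nu/t\le\frac43e^{R(1+F)}<4$. With $u=4^{1/N}$, the coefficient of $|\kappa_1|/R$ is $8+10/(u-1)$. The coefficients of the remaining terms are at most $1/2+5/[2(u-1)]$. These two numbers are at most $12N$ and $3N$, respectively. For $N=1$ this follows by substitution, and for $N\ge2$ it follows from $u-1>5/(4N)$.

Finally, $\|v\|=\sqrt{v^\top Ev}$ is a seminorm, and Eq. (6) gives $\|(1,1)\|^2\le U_\sigma-2\dot\sigma$. The reverse triangle inequality for $(1,0)$ and $(0,-1)$ proves Eq. (8).

### D. Consequences

We first show that Eq. (8) contains both linear response inequalities. Let the forces be proportional to $\delta\to0$, with rates that are smooth in $\delta$ and positive at $\delta=0$. Then $F=O(\delta)$ and $\dot\sigma=O(\delta^2)$, and the entropy production has $\kappa_k=O(\delta^k)$.

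For fixed $r<1$, the choice $t=1/\delta$ satisfies Eq. (5) when $\delta$ is small. Hence

$$2\dot\sigma\le U_\sigma\le[1+o(1)]\frac{2\dot\sigma}{r}+O(\delta^{2+1/N}).$$

Letting $r\to1$ shows that $U_\sigma-2\dot\sigma=o(\delta^2)$. Equation (8) therefore forces $E_A=E_B\ge0$ at order $\delta^2$. An engine has $I_A>|I_B|$, so Eqs. (1) and (2) follow from

$$\langle\Delta I_X^2\rangle_c=E_X+\frac{2I_X^2}{\dot\sigma},\qquad\frac{\langle\Delta I_X^2\rangle_c}{I_X^2}=\frac{E_X}{I_X^2}+\frac2{\dot\sigma}.$$

We can also bound one fluctuation without using the other. Suppose that $|\sum_{e\in c}a_e|\le\alpha|F_c|$ for every cycle. Such an $\alpha>0$ exists unless a cycle of zero affinity transports A. The currents $X_\pm=(I_A+I_B\pm I_A/\alpha)/2$ are then aligned, and $I_A=\alpha(X_+-X_-)$ gives

$$\langle\Delta I_A^2\rangle_c\le\alpha^2\left(\sqrt{U_{X_+}}+\sqrt{U_{X_-}}\right)^2.$$

As an example, the thermoelectric device that violates Eq. (2) in Ref. [5] has $N=3$ and $F=\max(d_A\Delta E,|d_B|)$, where $\Delta E$ is its level spacing. It satisfies Eq. (8) for all coupling strengths, with cumulants up to sixth order.

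## IV. Second result: Counterexamples at order $2N-1$

Our second theorem shows that the order cannot be lowered. **For every $N\ge2$ and any nonzero forces, there is a family of $N$-state engines in which $\langle\Delta I_A^2\rangle_c\to\infty$ while all other joint cumulants up to order $2N-1$ are constant.** The transported amounts and $F$ are fixed throughout the family, and all rates are bounded. The same statement holds for B. No bound of order $2N-1$ can therefore exist.

### A. Setup

We need an equilibrium chain with an observable whose time integral is Gaussian to high order. Let $M=2N-1$, and take positive parameters $g=(g_1,\dots,g_M)$. Let $K$ be the rate matrix of the $N$-state chain with

$$w_{i\to i+1}=\frac1{g_{2i-1}g_{2i}},\qquad w_{i+1\to i}=\frac1{g_{2i}g_{2i+1}}.$$

It satisfies detailed balance with $\Phi_i=-\ln g_{2i-1}$. Set $V=\mathrm{diag}(1/g_1,0,\dots,0,-1/g_M)$, and let $\Lambda(y;g)$ be the dominant eigenvalue of $K+yV$. We work near the point

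$$g_k^*=2\sin\varphi_k,\qquad\varphi_k=\frac{(2k-1)\pi}{2M}.$$

We shall prove the following two properties.

1. For all $g$, $\Lambda(y;g)=O(y^2)$. At $g^*$, we have $\Lambda=y^2-\beta y^{2N}+O(y^{2N+1})$ with $\beta>0$.
2. The map from $g$ to the coefficients of $y^2,\dots,y^{2N-1}$ in $\Lambda$ has a surjective derivative at $g^*$.

For example, $N=2$ gives $g^*=(1,2,1)$ and $\Lambda=\sqrt{1/4+y^2}-1/2=y^2-y^4+\cdots$.

The numbers $g_k^*$ are the element values of the Butterworth ladder filter, and Eq. (14) below is a classical identity of ladder synthesis [15]. The nilpotent matrix that we use, and a related Jacobian property, are known from the theory of sign patterns [16,17]. We include proofs in the form needed here.

Define an $M\times M$ matrix $L$ by

$$(Lv)_k=\frac{v_{k-1}-v_{k+1}}{g_k},\qquad v_0:=v_1,\quad v_{M+1}:=v_M.$$

Splitting the indices into odd and even ones gives blocks with $L_{oo}=V$, $L_{ee}=0$, and $L_{oe}L_{eo}=K^\top$. The Schur complement formula then yields

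$$\det(y^2-K-yV)=y\det(y-L). \tag{12}$$

Let $Q_{j,k}(y)$ be the determinant of the tridiagonal matrix with diagonal $yg_j,\dots,yg_k$, superdiagonal $1$, and subdiagonal $-1$. It obeys

$$Q_{j,k}=yg_jQ_{j+1,k}+Q_{j+2,k}, \tag{13}$$

with $Q_{k+1,k}=1$ and $Q_{k+2,k}=0$. It has degree $k-j+1$ and is even or odd according to that degree. The even ones equal $1$ at $y=0$.

With $\gamma=\prod_kg_k$, expansion in the two corner entries gives

$$p(y):=\gamma\det(y-L)=Q_{1,M}-Q_{2,M}+Q_{1,M-1}-Q_{2,M-1}.$$

Let $\tilde p(y)$ be the sum of the same four polynomials with all signs positive. For every $g$, we have $p(0)=0$ and $\tilde p(0)=2$. Taking the determinant of

$$\prod_{k=1}^M\begin{pmatrix}yg_k&1\\1&0\end{pmatrix}=\begin{pmatrix}Q_{1,M}&Q_{1,M-1}\\Q_{2,M}&Q_{2,M-1}\end{pmatrix}$$

gives $Q_{2,M}Q_{1,M-1}-Q_{1,M}Q_{2,M-1}=1$. By parity, this is equivalent to

$$\tilde p(y)\tilde p(-y)=4+p(y)p(-y). \tag{14}$$

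Factoring the dominant eigenvalue out of Eq. (12), we also obtain

$$y^2-\Lambda(y;g)=\frac{y\,p(y)}{\gamma H(y;g)}. \tag{15}$$

Here $H$ is the product of $y^2-\Lambda'$ over the other eigenvalues $\Lambda'$ of $K+yV$. It is analytic in $y$ and $g$ near $y=0$. Moreover, $H(0;g)>0$, because the nonzero eigenvalues of $K$ are negative.

We now prove property 1. Its first part follows from Eq. (15) and $p(0)=0$. For the second part, consider the vectors $v^{(j)}_k=\cos j\varphi_k$ with $j=0,\dots,M-1$. They are values of polynomials of degree $j$ at the distinct points $\cos\varphi_k$, so they form a basis. The same formula satisfies $v_0=v_1$ and $v_{M+1}=v_M$. At $g^*$, we therefore have

$$(Lv^{(j)})_k=\sin\frac{j\pi}{M}\,\frac{\sin j\varphi_k}{\sin\varphi_k}.$$

The right-hand side vanishes for $j=0$, and otherwise it is a polynomial of degree $j-1$ in $\cos\varphi_k$. Thus $L$ is nilpotent and $p=\gamma y^M$. Equation (15) gives property 1 with $\beta=1/H(0;g^*)$.

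To prove property 2, suppose that a first-order variation $\delta g$ at $g^*$ gives $\delta p=0$. Equation (14) implies

$$\delta\tilde p(y)\,\tilde p(-y)=-\tilde p(y)\,\delta\tilde p(-y).$$

The polynomials $\tilde p(y)$ and $\tilde p(-y)$ are coprime, because their product $4-\gamma^2y^{2M}$ has only simple roots. Hence $\tilde p$ divides $\delta\tilde p$. Since $\deg\delta\tilde p\le M$ and $\delta\tilde p(0)=0$, we conclude that $\delta\tilde p=0$.

The odd part of $\tilde p+p$ and the even part of $\tilde p-p$ now give $\delta Q_{1,M}=\delta Q_{2,M}=0$. The variation of Eq. (13) becomes

$$y\,\delta g_1\,Q_{2,M}+\delta Q_{3,M}=0.$$

Comparing degrees yields $\delta g_1=0$ and $\delta Q_{3,M}=0$. Repeating this step gives $\delta g=0$.

The map $\delta g\mapsto\delta p$ is thus injective, so its image is the whole $M$-dimensional span of $y,\dots,y^M$. At $g^*$, Eq. (15) gives

$$\delta\Lambda=-\frac{y\,\delta p}{\gamma H}+O(y^{2N}).$$

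Since $H(0;g^*)\ne0$, the coefficients of $y^2,\dots,y^{2N-1}$ can be varied independently. This proves property 2.

### B. Construction of counterexamples

Take any single-state engine, for instance one reaction with $a>-b>0$. Let $\lambda_0(\chi_A,\chi_B)$ be its cumulant generating function, where $\chi_A$ and $\chi_B$ count $I_A$ and $I_B$. We let this engine run identically in all $N$ states, and we switch between the states with the rate matrix $\epsilon K$.

In state $i$, we add a leak that moves one particle A. Its forward and backward rates are $T_ie^{d_A}$ and $T_i$, where

$$T_i=\frac{\rho\,(v+V_{ii})}{d_A(e^{d_A}-1)},\qquad v=\frac2{g_1^*},\quad\rho>0.$$

These rates are positive for $g$ near $g^*$. We define

$$\psi(\chi)=\frac{e^{d_A}(e^{d_A\chi}-1)+e^{-d_A\chi}-1}{d_A(e^{d_A}-1)}=\chi+O(\chi^2).$$

The modified rate matrix of the whole system is $\lambda_0+\rho\psi(\chi_A)(v+V)+\epsilon K$. Its dominant eigenvalue is exactly

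$$\lambda=\lambda_0+\rho v\,\psi(\chi_A)+\epsilon\,\Lambda\!\left(\frac{\rho\,\psi(\chi_A)}{\epsilon};g\right).$$

We now choose $g=g(\epsilon)$ so that

$$\Lambda(y;g(\epsilon))=\left[\frac\rho\epsilon\,\psi^{-1}\!\left(\frac{\epsilon y}{\rho}\right)\right]^2+O(y^{2N}), \tag{16}$$

where $\psi^{-1}$ is the local inverse at zero. The Taylor coefficients of the square tend to those of $y^2$ as $\epsilon\to0$. By properties 1 and 2 and the implicit function theorem, such a $g(\epsilon)$ exists for all small $\epsilon$ and tends to $g^*$. In particular, all rates remain bounded.

Substituting Eq. (16), we arrive at

$$\lambda=\lambda_0(\chi_A,\chi_B)+\rho v\,\psi(\chi_A)+\frac{\rho^2}{\epsilon}\chi_A^2-\beta_\epsilon\chi_A^{2N}+O(\chi_A^{2N+1}), \tag{17}$$

with $\beta_\epsilon=[\beta+o(1)]\rho^{2N}\epsilon^{1-2N}$. Thus

$$\langle\Delta I_A^2\rangle_c=\text{const}+\frac{2\rho^2}{\epsilon},$$

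and no other joint cumulant of order below $2N$ depends on $\epsilon$.

Using a leak of B gives the corresponding result for B. In either case, the leak changes the mean current by $\rho v$. For small $\rho$, the system therefore remains an engine, with efficiency arbitrarily close to the original one. This completes the proof.

Physically, the system stays for long periods in states with different leak rates. Such switching is a familiar source of large noise [18], and it normally also shows up in the higher cumulants. Our chain hides it up to order $2N-1$. The first theorem shows that no $N$-state network with bounded affinities can hide it any further.

This construction has three more consequences.

First, Eqs. (1) and (2) are violated by arbitrarily large factors at any nonzero forces, without spike reactions. This is consistent with Ref. [4], because the linear response limit does not commute with $\epsilon\to0$.

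Second, Eq. (7) has the correct growth rate. For this family, the choice $R=\epsilon$ gives $U_\sigma=O(1/\epsilon)$, which is the order of the true variance.

Third, a bound of order $2N$ must depend on $F$. To see this, add to every state a spike reaction of the kind used in Ref. [5], with entropy production $a>0$ and forward rate $(2N)!\beta_\epsilon/a^{2N}$. It adds

$$(2N)!\,\beta_\epsilon\,a^{k-2N}\left[1+(-1)^ke^{-a}\right]$$

to the $k$th cumulant of $I_A$. If $a$ grows sufficiently fast as $\epsilon\to0$, the contributions with $k<2N$ vanish, and the one with $k=2N$ cancels the $\beta_\epsilon$ term of Eq. (17) up to a vanishing error. All joint cumulants up to order $2N$ then converge, except for the diverging variance.

## V. Third result: Networks of arbitrary size

The second theorem excludes upper bounds of every finite order when $N$ is unknown. In this situation, we can determine all the constraints.

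Fix nonzero forces and an order $n\ge2$. Prescribe real values for all joint cumulants up to order $n$, with $\dot\sigma>0$ and $C$ positive definite. Our third theorem states that **a finite network realizes these values if and only if the matrix $E$ in Eq. (4) is positive definite.** Reactions that move at most one particle suffice. In particular, the cumulants of orders $3,\dots,n$ are completely arbitrary.

For necessity, let $j_e$ be the stationary flux of reaction $e$. The TUR remains valid when $\dot\sigma$ is replaced by the pseudo-entropy production [19]

$$\Pi=\sum_{\{e,\bar e\}}\frac{2(j_e-j_{\bar e})^2}{j_e+j_{\bar e}}.$$

The logarithmic mean of two distinct numbers is smaller than their arithmetic mean, so $0<\Pi<\dot\sigma$. Therefore

$$E=\left(1-\frac\Pi{\dot\sigma}\right)C+\frac\Pi{\dot\sigma}\left(C-\frac{2II^\top}{\Pi}\right)$$

is positive definite.

For sufficiency, let $\mathcal S$ be the set of degree-$n$ Taylor polynomials of $\lambda(\chi_A,\chi_B)$ for networks whose reactions move at most one particle. Running two networks independently adds their polynomials, and rescaling time multiplies a polynomial by a positive constant. Hence $\mathcal S$ and its closure $\bar{\mathcal S}$ are convex cones.

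Take integers $m_A,m_B$ such that $\xi=(m_Ad_A,m_Bd_B)$ satisfies $F_\xi:=\xi_A+\xi_B>0$, and write $\zeta=\xi\cdot\chi$. Consider a ring of $\ell$ states with forward rate $\ell^2e^{F_\xi/\ell}$ and backward rate $\ell^2$. For large $\ell$, we can let it transport $(m_A,m_B)$ per turn, one particle at a time. A diagonal similarity transformation spreads the counting fields evenly over the ring, which gives

$$\lambda_\ell=\ell^2\left[e^{F_\xi/\ell}(e^{\zeta/\ell}-1)+e^{-\zeta/\ell}-1\right]\xrightarrow{\ell\to\infty}F_\xi\zeta+\zeta^2.$$

The directions of $\xi$ are dense in a half-plane. Rescaling therefore shows that

$$I\cdot\chi+\frac{(I\cdot\chi)^2}{I_A+I_B}\in\bar{\mathcal S}\qquad\text{whenever }I_A+I_B>0. \tag{18}$$

Next fix $\ell$. Multiply all ring rates by $3$ or $1$, according to the state of an autonomous two-state switch. The switch leaves these states at rates $\epsilon(1+s)$ and $\epsilon(1-s)$, where $|s|<1$. The dominant eigenvector factorizes, and the generating function is $\epsilon\,\Omega_s(\lambda_\ell/\epsilon)$, with

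$$\Omega_s(y)=2y-1+\sqrt{1-2sy+y^2}=\sum_{k\ge1}\omega_k(s)y^k.$$

We have $\omega_2=(1-s^2)/2>0$. For $k\ge3$, $\omega_k$ is not identically zero, since $-\omega_k'$ is the Legendre polynomial of degree $k-1$. Its integral over $(-1,1)$ vanishes, because

$$\int_{-1}^1\sqrt{1-2sy+y^2}\,ds=2+\tfrac23y^2\qquad(|y|<1).$$

Hence $\omega_k$ takes both signs for every $k\ge3$.

Now multiply all rates by $\epsilon^{k-1}$ and let $\epsilon\to0$. The terms of degree below $k$ vanish, and the term of degree $k$ tends to a positive multiple of $\omega_k(s)\zeta^k$.

We use this limit in a downward induction starting from $k=n$. Suppose that $\bar{\mathcal S}$ contains every polynomial made of degrees $k+1,\dots,n$. We can then subtract these terms before taking the limit, which gives $\omega_k(s)\zeta^k\in\bar{\mathcal S}$. For $k\ge3$, both signs occur, and the powers $\zeta^k$ span all homogeneous polynomials of degree $k$. This continues the induction. At $k=2$, we obtain all positive semidefinite quadratic forms.

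Adding Eq. (18), we see that $\bar{\mathcal S}$ contains every list of cumulants with $\dot\sigma>0$ and $E$ positive definite. These lists form an open set. A convex set in finite dimensions has the same interior as its closure [20], so each of them belongs to $\mathcal S$ itself.

## VI. Conclusion

Higher cumulants do bound current fluctuations, as suggested in Ref. [5], and the order needed is exactly twice the number of states. For $N\ge2$ and bounded cycle affinities, Eq. (8) extends the input-output inequalities arbitrarily far from equilibrium, whereas no bound of lower order exists. If the network size is unknown, finitely many cumulants with nonsingular covariance obey nothing beyond the strict TUR.

Our bounds concern the long-time limit, and the constants in Eq. (7) are not optimized. They use different data from the inverse TURs [6–8] and need not be numerically smaller when the spectral gap is known. We have also shown that the dependence on $F$ is unavoidable at order $2N$. Whether some higher order gives a bound depending on $N$ alone remains open.

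## References

[1] A. C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015).

[2] T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016).

[3] A. Dechant, J. Phys. A **52**, 035001 (2019).

[4] S. Saryal, M. Gerry, I. Khait, D. Segal, and B. K. Agarwalla, Phys. Rev. Lett. **127**, 190603 (2021).

[5] N. Shiraishi, T. Van Vu, and K. Saito, arXiv:2203.15466.

[6] G. Bakewell-Smith, F. Girotti, M. Guţă, and J. P. Garrahan, Phys. Rev. Lett. **131**, 197101 (2023).

[7] V. T. Vo, A. Dechant, and K. Saito, arXiv:2503.14204.

[8] R. Bebon and A. Godec, arXiv:2609.04162.

[9] A. C. Barato and U. Seifert, Phys. Rev. Lett. **115**, 188103 (2015).

[10] T. Wampler and A. C. Barato, arXiv:2110.14540.

[11] K. Ptaszyński, arXiv:2204.08421.

[12] M. Bruderer *et al.*, arXiv:1311.2673; P. Stegmann and J. König, arXiv:1611.02043.

[13] R. Forman, Topology **32**, 35 (1993); R. Kenyon, Ann. Probab. **39**, 1983 (2011).

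[14] D. Andrieux and P. Gaspard, J. Stat. Phys. **127**, 107 (2007); A. C. Barato and R. Chetrite, arXiv:1207.3641.

[15] S. Darlington, J. Math. and Phys. **18**, 257 (1939).

[16] A. Behn, K. R. Driessel, I. R. Hentzel, K. Vander Velden, and J. Wilson, Linear Algebra Appl. **436**, 4446 (2012).

[17] C. Garnett and B. L. Shader, Linear Algebra Appl. **436**, 4451 (2012).

[18] A. N. Jordan and E. V. Sukhorukov, Phys. Rev. Lett. **93**, 260604 (2004).

[19] N. Shiraishi, J. Stat. Phys. **185**, 19 (2021).

[20] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, 1970), Theorem 6.3.
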